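\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\spn}{\mathfrak{sp}}

\begin{document}

\title[Threshold ranks and levels]{Combinatorics of threshold ranks and levels in symplectic fusion rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any three partitions we attach a finite set of tableaux carrying two explicit statistics, a rank and a level. We prove that, for all $n$ and $k$ at once, the fusion coefficient of $\spn_{2n}$ at level $k$ is the number of these tableaux having rank at most $n$ and level at most $k$. Thus a single set computes, without cancellation, the Newell-Littlewood number, the tensor multiplicities of all the symplectic groups, and the fusion coefficients of all the affine algebras of type $C$. We give three applications: a bijective proof of level-rank duality, a supermodularity inequality in the rank and the level, and the extension of these results to conformal blocks of arbitrary genus.
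\end{abstract}

\maketitle

\section{Introduction}

The integrable modules of level $k$ over an affine Lie algebra index a basis of a commutative ring, the fusion ring. Its structure constants are the dimensions of the three-point spaces of conformal blocks, and they determine the dimensions of all the other such spaces \cite{TUY,Be}. In particular they are non-negative. This is not visible on the Verlinde formula, which is a trigonometric sum, nor on the Kac-Walton formula \cite{Kac,Wa}, which is an alternating sum of tensor multiplicities.

In type $A$, a positive description follows from the puzzle rule of Buch, Kresch, Purbhoo and Tamvakis \cite{BKPT}; see \cite{MS} for an approach based on tableaux. In type $C$, Andersen and Stroppel \cite{AS} realized the fusion ring by combinatorial operators, but general products are then given by determinants, and signs remain.

One expects more than a positive formula for each level taken separately. According to the picture proposed by Cummins, Mathieu and Walton \cite{CMW}, see also \cite{KMSW}, each of the objects counting a tensor multiplicity should have a \emph{threshold level}, from which on it contributes to the fusion coefficient. Such thresholds were computed for a few algebras of small rank, including $\spn_4$ \cite{BCM}.

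In type $C$ there is a second parameter to be treated in the same way. The fusion coefficients $N^{(n,k)}_{\lambda\mu\nu}$ of $\spn_{2n}$ at level $k$ are indexed by partitions with at most $n$ rows and $k$ columns. When $n$ and $k$ are both large, they stabilize to a sum of products of Littlewood-Richardson coefficients. Recovering finite rank from such a stable formula is the main step in the work of Lecouvey and Lenart on the generalized exponents of type $C_n$ \cite{LL}, which was later extended to the orthogonal types in \cite{JK}; for nonzero weights see \cite{CKL}. In \cite{LL}, the stable objects are cut down by flag conditions coming from the branching rules of Sundaram \cite{Su} and Kwon \cite{Kw}, and rows are exchanged with columns by the conjugation symmetry of the Littlewood-Richardson coefficients. Now, by level-rank duality \cite{MNRS,ORS}, bounding the level is the conjugate of bounding the rank. The difficulty is to impose a flag condition and its conjugate on the same object.

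\bigskip

We solve this problem here. We define a finite set of tableaux $\cT(\lambda,\mu,\nu)$ and two statistics $\rk$ and $\lev$ on it, none of which depends on $n$ or $k$. Our main result (Theorem~\ref{main}) is that
\[
N^{(n,k)}_{\lambda\mu\nu}=\#\{T\in\cT(\lambda,\mu,\nu)\mid \rk(T)\le n,\ \lev(T)\le k\}\qquad\text{for all }n,k\ge1 .
\]
So every tableau has both a threshold rank and a threshold level. The first one is read on its first column, and the second one is computed by a bumping procedure. This simultaneous description has consequences which do not follow from positivity for each pair $(n,k)$, for instance the inequality
\[
N^{(n+1,k+1)}_{\lambda\mu\nu}+N^{(n,k)}_{\lambda\mu\nu}\ \ge\ N^{(n+1,k)}_{\lambda\mu\nu}+N^{(n,k+1)}_{\lambda\mu\nu}\,.
\]

The two flag conditions become compatible when products of skew Schur functions are expanded by means of domino tableaux, as done by Carr\'e and Leclerc \cite{CL} and van Leeuwen \cite{vL}. We encode these tableaux by words, following Lam \cite{Lam}, and we use the description of their dual equivalence classes due to Assaf \cite{As}, see also Roberts \cite{Ro}. Our cancellation argument follows the pattern of those of Littelmann \cite{Li} and Fomin and Greene \cite{FG}. As in Lee's crystal on oscillating tableaux \cite{Lee}, the reflection attached to the long root only affects the first strip. The new ingredients are the statistic $\lev$ and its invariance under this reflection (Proposition~\ref{stable}). The paper is confined to type $C$ and to ungraded multiplicities.

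\bigskip

In Section~2, we write the passage to finite rank and the passage to finite level as alternating sums with the same signs. Section~3 contains the material on words and dual equivalence. The two statistics are defined and studied in Section~4. The main theorem is stated and proved in Section~5, and Section~6 is devoted to the applications.

\section{Fusion coefficients}

\subsection{Background}

We draw partitions in the English convention, and we denote by $\lambda'$ the conjugate of $\lambda$ and by $\ell(\lambda)$ its number of rows. Let $\cP_n$ be the set of partitions with at most $n$ rows, and let $\cP_{n,k}=\{\lambda\in\cP_n\mid\lambda_1\le k\}$. The irreducible characters $\chi_\lambda$ of $\spn_{2n}$ are indexed by $\cP_n$, and we write
\[
\chi_\mu\chi_\nu=\sum_{\lambda\in\cP_n}c^{(n)}_{\lambda\mu\nu}\,\chi_\lambda\,.
\]
The fusion ring of $\spn_{2n}$ at level $k$ has a basis $([\lambda])_{\lambda\in\cP_{n,k}}$, and we write
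\[
[\mu][\nu]=\sum_{\lambda\in\cP_{n,k}}N^{(n,k)}_{\lambda\mu\nu}\,[\lambda]\,.
\]
Both families of coefficients are symmetric in $\lambda,\mu,\nu$. We set them equal to $0$ when one of the three partitions is outside the relevant index set.

Let $\delta=(n,n-1,\ldots,1)$ and $L=n+k+1$. The affine Weyl group acting on $\mathbb{R}^n$ is generated by the signed permutations and by the reflection $x_1\mapsto 2L-x_1$. The Kac-Walton formula \cite{Kac,Wa} (see also \cite{Be}) states that there is a ring homomorphism from the character ring to the fusion ring with the following effect. It sends $\chi_\sigma$ to $\sgn(w)[\lambda]$ if $\sigma+\delta=w(\lambda+\delta)$ with $\lambda\in\cP_{n,k}$ and $w$ in the affine Weyl group. It sends $\chi_\sigma$ to $0$ if $\sigma+\delta$ is fixed by a reflection of this group.

\subsection{The stable version}

In the ring of symmetric functions, the universal symplectic characters are given by
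\begin{equation}\label{JT}
sp_\rho=\det\big(e_{\rho'_i-i+j}-e_{\rho'_i-i-j}\big)_{1\le i,j\le m}\qquad\text{for any }m\ge\rho_1 .
\end{equation}
Their structure constants are the Newell-Littlewood numbers:
\begin{equation}\label{NL}
sp_\mu\, sp_\nu=\sum_\rho N^\infty_{\rho\mu\nu}\,sp_\rho\,,\qquad\text{where}\qquad \sum_\rho N^\infty_{\rho\mu\nu}\,s_\rho=\sum_\kappa s_{\mu/\kappa}\,s_{\nu/\kappa}\,.
\end{equation}
The evaluation $\pi_n$ at $z_1^{\pm1},\ldots,z_n^{\pm1}$ sends $sp_\lambda$ to $\chi_\lambda$ when $\lambda\in\cP_n$. For these facts we refer to \cite{KT}.

\subsection{Two alternating sums}\label{signs}

Fix $n,m\ge1$, and let $W_m$ be the group of signed permutations of $\mathbb{Z}^m$. It is generated by $s_0:y_1\mapsto-y_1$ and by the simple transpositions $s_1,\ldots,s_{m-1}$. For $a\in\mathbb{Z}^m$, put
\[
y(a)=(n+1-a_1,\ n+2-a_2,\ \ldots,\ n+m-a_m)\,.
\]
The map $\lambda\mapsto y(\lambda')$ is a bijection from $\cP_{n,m}$ to the set of integer sequences $0<y_1<\cdots<y_m\le n+m$. For $\lambda\in\cP_{n,m}$, define
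\[
\epsilon_\lambda(a)=\begin{cases}\sgn(w)&\text{if $y(a)=w(y(\lambda'))$ with $w\in W_m$},\\ 0&\text{if there is no such $w$.}\end{cases}
\]

\begin{proposition}\label{alt}
{\rm(1)} For $\lambda,\mu,\nu\in\cP_n$ and $m$ large enough, we have
\[
c^{(n)}_{\lambda\mu\nu}=\sum_{\rho_1\le m}\epsilon_\lambda(\rho')\,N^\infty_{\rho\mu\nu}\,.
\]
{\rm(2)} For $\lambda,\mu,\nu\in\cP_{n,k}$ and $m=k$, we have
\[
N^{(k,n)}_{\lambda'\mu'\nu'}=\sum_{\rho_1\le k}\epsilon_\lambda(\rho')\,c^{(k)}_{\rho'\mu'\nu'}\,.
\]
\end{proposition}

\begin{proof}
If $N^\infty_{\rho\mu\nu}\ne0$ or $c^{(k)}_{\rho'\mu'\nu'}\neq0$, then $\rho'_1\le\mu'_1+\nu'_1\le 2n$. So the entries of $y=y(\rho')$ satisfy $|y_i|\le n+m$. Consequently, either $y$ is fixed by a reflection of $W_m$, or its orbit contains $y(\tau')$ for a unique $\tau\in\cP_{n,m}$.

(1) The $(i,j)$ entry in \eqref{JT} is $e_{n-y_i+j}-e_{n-y_i-j}$. Since $\pi_n(e_{n+r})=\pi_n(e_{n-r})$, its image under $\pi_n$ is an odd function of $y_i$. Hence $\pi_n(sp_\rho)=\sum_\tau\epsilon_\tau(\rho')\chi_\tau$, and it remains to apply $\pi_n$ to \eqref{NL}.

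(2) We use the Kac-Walton formula for $\spn_{2k}$ at level $n$. The vector $x=\rho'+(k,\ldots,1)$ satisfies $y_i=L-x_i$. Thus $W_k$, acting on $y$, is a reflection subgroup of the affine Weyl group acting on $x$. By the first paragraph, $\chi_{\rho'}$ is sent to $\sum_\tau\epsilon_\tau(\rho')[\tau']$.
\end{proof}

\section{Paths and dual equivalence}

\subsection{Paths}

Consider a pair of partitions $(\alpha,\beta)$. The cell in row $i$ and column $j$ has the \emph{letter} $2(j-i)$ if it is regarded as a cell of the first partition, and $2(j-i)+1$ if it is regarded as a cell of the second one. For each integer $u$, at most one cell with letter $u$ can be added to a given pair, and at most one can be removed from it.

\begin{definition}
A word $u_1\cdots u_d$ in the alphabet $\mathbb{Z}$ is a \emph{path} from $(\alpha,\beta)$ to $(\mu,\nu)$ if one can go from the first pair to the second one, through pairs of partitions, by adding cells with letters $u_1,\ldots,u_d$ in this order. We denote by $\cW(\mu,\nu)$ the set of paths which end at $(\mu,\nu)$ and start at a pair of the form $(\kappa,\kappa)$.
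\end{definition}

The partition $\kappa$ is determined by the word. A path is the same thing as a standard filling of the pair of skew shapes $(\mu/\alpha,\nu/\beta)$ or, via $2$-quotients, as a standard skew domino tableau. In the latter language, the pairs $(\kappa,\kappa)$ correspond to the partitions tiled by $2\times2$ squares, which form the set $\cP^{\boxplus}$ of \cite{LL}.

Increasing and decreasing words are always understood in the strict sense. We will use the following properties.
\begin{enumerate}
\item[(P1)] Two adjacent letters of a path which differ by at least $3$ can be exchanged, and the result is a path with the same ends.
\item[(P2)] Between two occurrences of $u$ in a path, both $u-2$ and $u+2$ occur.
\item[(P3)] An increasing path starting at $(\alpha,\beta)$ contains none of the letters $2(\alpha_j-j)$ and $2(\beta_j-j)+1$, for $j\ge1$.
\end{enumerate}
The first two are clear. For the third one, the first cell outside $\alpha$ with letter $2(\alpha_j-j)$ is $(j+1,\alpha_j+1)$. It can only be added after $(j,\alpha_j+1)$, whose letter is larger. The same holds for $\beta$.

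\subsection{Dual equivalence}

By (P2), any three consecutive letters of a path are distinct. For $a<b<c$, consider the following \emph{moves} on three consecutive letters:
\begin{align}
bac&\leftrightarrow bca\,,& acb&\leftrightarrow cab&&\text{if }c-a>2\,,\label{knuth}\\
bac&\leftrightarrow acb\,,& bca&\leftrightarrow cab&&\text{if }c-a=2\,.\label{rot}
\end{align}
They transform a path into a path with the same ends. For \eqref{knuth} this is (P1), and in \eqref{rot} the letter $b$ belongs to one partition while $a$ and $c$ belong to the other. We write $\sim$ for the equivalence relation generated by the moves, and we simply call \emph{classes} its equivalence classes.

A descent of $u_1\cdots u_d$ is an index $i$ such that $u_i>u_{i+1}$. A descent of a standard Young tableau is an entry $i$ such that $i+1$ lies in a lower row. Let $d_i$ be Haiman's elementary dual equivalence on the entries $i-1,i,i+1$ of a standard tableau. Recall from \cite{Ha} that the $d_i$ connect all the standard tableaux of a given straight shape, and that they commute with jeu de taquin, which preserves descents.

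Our letters are the shifted contents used in the theory of LLT polynomials, and the moves above are Assaf's involutions in the case of two shapes. We will use the following result.

\begin{theorem}[{\cite[Sections 3 and 5]{As}, \cite[Theorem 4.3]{Ro}}]\label{deg}
For each class of paths, there is a unique partition $\rho$, called its \emph{type}, for which the class admits a bijection onto the standard Young tableaux of shape $\rho$ which preserves descent sets and transforms the move in positions $i-1,i,i+1$ into $d_i$, for every $i$.
\end{theorem}

By the expansion of skew Schur functions in fundamental quasisymmetric functions, this has two consequences.
\begin{enumerate}
\item[(D1)] The set $\cW(\mu,\nu)$ contains exactly $N^\infty_{\rho\mu\nu}$ classes of type $\rho$.
\item[(D2)] In a class of type $\rho$, the number of words $V_1\cdots V_m$ with $V_i$ decreasing of length $a_i$ is the coefficient of $x_1^{a_1}\cdots x_m^{a_m}$ in $s_{\rho'}$.
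\end{enumerate}

For a word $R$, let $R^*$ be obtained by replacing each letter $u$ with $1-u$. If $R$ is a path from $(\alpha,\beta)$ to $(\mu,\nu)$, then $R^*$ is a path from $(\beta',\alpha')$ to $(\nu',\mu')$. This involution preserves the set of moves and complements descent sets. So it sends the classes of type $\rho$ in $\cW(\mu,\nu)$ bijectively to the classes of type $\rho'$ in $\cW(\nu',\mu')$.

\begin{lemma}\label{slide}
Let $Y=y_1\cdots y_s$ and $Z=z_1\cdots z_s$ be decreasing words with $y_r<z_r$ for all $r$. Let $t$ be a letter and $Q$ a word such that $QtZ$ is decreasing. Then $YQtZ$ is a path between two given pairs if and only if $QYtZ$ is, and in this case $YQtZ\sim QYtZ$.
\end{lemma}

\begin{proof}
We may assume $s\ge1$. The letters of $Q$ are at least $t+1\ge y_1+3$, so the first assertion follows from (P1). We claim that
\[
YQtZ\ \sim\ Q\cdot y_1tz_1\cdot y_2z_2\cdots y_sz_s\,.
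\]
This suffices, since the claim with $Q$ empty applies to the path $YtZ$.

For $s=1$, moves $acb\to cab$ of type \eqref{knuth} carry $y_1$ across $Q$. Let $s\ge2$. We have $z_{s-1}\ge y_s+2$. Equality would force $y_{s-1}=z_s=y_s+1$; as no letter smaller than $y_s$ occurs in the word, this contradicts (P2). Therefore $z_{s-1}\ge y_s+3$, and moves $acb\to cab$ of type \eqref{knuth} carry $y_s$ across $Qtz_1\cdots z_{s-1}$. We conclude by induction on $s$.
\end{proof}

\section{The rank and level statistics}

\subsection{The head of a path}

Let $R$ be a path whose class has type $\rho$. By Theorem~\ref{deg}, the largest length of an increasing prefix of a path equivalent to $R$ is $\rho_1$. The paths reaching this length correspond to the standard tableaux with first row $1,\ldots,\rho_1$. These tableaux are connected by the $d_i$ which only involve entries larger than $\rho_1$. Hence all these paths have the same prefix of length $\rho_1$. We call it the \emph{head} of $R$ and denote it by $H(R)$. It depends only on the class of $R$, and it is an increasing path with the same starting pair as $R$. We identify increasing words with finite subsets of $\mathbb{Z}$.

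\begin{definition}\label{phi}
Let $H$ be a finite subset of $\mathbb{Z}$, and let $u\notin H$. If $H$ has no element smaller than $u$, put $\varphi_u(H)=H\cup\{u\}$. Otherwise, put $\varphi_u(H)=(H\cup\{u\})\setminus\{x\}$, where the \emph{bumped letter} $x$ is defined as follows.
\begin{enumerate}
\item[(i)] If $u-1\notin H$, then $x$ is the largest element of $H$ smaller than $u$.
\item[(ii)] If $u-1\in H$ and $u-2\in H$, then $x=u-2$.
\item[(iii)] If $u-1\in H$ and $u-2\notin H$, then $x=u+r-1$, where $r\ge0$ is maximal such that $u+1,\ldots,u+r\in H$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{head}
If $uR$ is a path, then $u\notin H(R)$ and $H(uR)=\varphi_u(H(R))$. Therefore
\[
H(u_1\cdots u_d)=\varphi_{u_1}\circ\cdots\circ\varphi_{u_d}(\emptyset)\,.
\]
\end{proposition}

\begin{proof}
Let $H=H(R)$ and $p=|H|$. We may assume that $H$ is a prefix of $R$. As $H$ is increasing, (P2) gives $u\notin H$. Let $S$ be the standard tableau associated to $uR$, and let $\rho$ be its shape.

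We first show that the first row of $S$ has no entry larger than $p+1$. Otherwise, such an entry would form with $2,\ldots,p+1$ an increasing subsequence of length $p+1$ in the row reading word of the skew tableau $S\setminus\{1\}$. The rectification of this skew tableau would then have at least $p+1$ columns. By using the $d_i$ with $i\ge3$, we would obtain a path equivalent to $R$ with an increasing prefix of length $p+1$, which is impossible.

If $uH$ is increasing, it follows that $\rho_1=p+1$ and $H(uR)=uH$. Otherwise, the entries $1,\ldots,p+1$ of $S$ fill the shape $(p,1)$, so $\rho_1=p$. It then suffices to show that $uH\sim\varphi_u(H)\,x$.

In cases (i) and (iii), moves $cab\to acb$ of type \eqref{knuth} carry $u$ to the right until it stands just before the largest letter of $H$ smaller than $u$. In case (ii), they carry it just before $u-2$, and we then apply the move
\[
(u,u-2,u-1)\to(u-1,u,u-2)
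\]
of type \eqref{rot}. In case (iii), we continue with the moves of type \eqref{rot}
\[
(u+i,\,u+i-1,\,u+i+1)\to(u+i-1,\,u+i+1,\,u+i)\qquad\text{for }i=0,\ldots,r-1 .
\]
In all cases, the word obtained is $\varphi_u(H)$ with $x$ inserted just after a larger letter, and all the letters to the right of $x$ are at least $x+3$. So moves $bac\to bca$ of type \eqref{knuth} carry $x$ to the end.
\end{proof}

\subsection{The two statistics}

For a pair $\mathbf p=(\alpha,\beta)$ and $j\ge1$, put
\[
e_j(\mathbf p)=\max\big(2(\alpha_j-j),\ 2(\beta_j-j)+1\big)\,.
\]
If $H$ is an increasing path starting at $\mathbf p$, then $e_j(\mathbf p)\notin H$ by (P3). We define
\[
v_j(\mathbf p;H)=\max(\alpha_j,\beta_j)+\#\{h\in H\mid h>e_j(\mathbf p)\}\,,\qquad v(\mathbf p;H)=\max_{j\ge1}v_j(\mathbf p;H)\,.
\]

\begin{definition}\label{stats}
The \emph{level} of a path $R\in\cW(\mu,\nu)$ starting at $(\kappa,\kappa)$ is
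\[
\lev(R)=v\big((\kappa,\kappa);H(R)\big)=\max_{j\ge1}\Big(\kappa_j+\#\{h\in H(R)\mid h>2(\kappa_j-j)+1\}\Big)\,.
\]
Its \emph{rank} is $\rk(R)=\lev(R^*)$.
\end{definition}

Both statistics are constant on classes.

\begin{lemma}\label{size}
If $R\in\cW(\mu,\nu)$ has type $\lambda$, then
\[
\lev(R)\ge\max(\lambda_1,\mu_1,\nu_1)\qquad\text{and}\qquad\rk(R)\ge\max(\ell(\lambda),\ell(\mu),\ell(\nu))\,.
\]
\end{lemma}

\begin{proof}
It is enough to treat the level. Taking $j$ large gives $\lev(R)\ge\lambda_1$. For the bound by $\mu_1$, we take $j=1$ and use the following claim: any path $R$ from $(\alpha,\beta)$ to $(\mu,\nu)$ satisfies
\[
\#\{h\in H(R)\mid h\ge e+2\}\ge\mu_1-\alpha_1\,,\qquad\text{where }e=2(\alpha_1-1)\,.
\]
The claim is clear for the empty path. Assume it for $R$, and consider a path $uR$. Let $H=H(R)$, so that $e\notin H$ by (P3).

If $u\ne e$, then $\alpha_1$ does not change. The count can only drop if $u<e+2\le x$. This would be case (iii), with $u-1,u+1,\ldots,x$ in $H$, and one of these letters would be $e$. So the count does not drop.

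If $u=e$, then $\alpha_1$ drops by $1$, and we must count the letters at least $e$ in $\varphi_u(H)$. The letter $u$ is gained. If a letter $x\ge e$ is bumped, then $e+1\in H$, and this letter was not counted before. So the count increases by at least $1$.

The bound by $\nu_1$ is proved in the same way, with $e=2(\beta_1-1)+1$.
\end{proof}

A decreasing path $V$ starting at $(\kappa,\kappa)$ adds at most one cell to each row of each partition, and it visits the rows from top to bottom. We put
\[
g_V(j)=j+\#\{\text{cells added by $V$ in rows }>j\}\,,
\]
where the cells of both partitions are counted.

\begin{lemma}\label{rank}
Let $R\in\cW(\mu,\nu)$ be a path of type $\lambda$ starting at $(\kappa,\kappa)$, and assume that it has a decreasing prefix $V$ of length $\ell(\lambda)$. Then
\[
\rk(R)=\max_{0\le j\le\ell(\kappa)}g_V(j)\,.
\]
If moreover $\mu,\nu\in\cP_n$, then $\rk(R)\le n$ if and only if $g_V(j)\le n$ for all $0\le j\le n$.
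\end{lemma}

\begin{proof}
We have $H(R^*)=V^*$. A letter $u$ of $V$ satisfies $1-u>2(\kappa'_c-c)+1$ exactly when its cell lies in a row larger than $\kappa'_c$. So $\rk(R)$ is the maximum of $g_V$ on the set $J=\{\kappa'_c\mid c\ge1\}$, which contains $0$ and $\ell(\kappa)$. Now $g_V(j)-g_V(j-1)=1-b_j$, where $b_j$ is the number of cells added in row $j$, and $b_j$ weakly decreases along a block of equal parts of $\kappa$. Hence $g_V$ is convex between consecutive elements of $J$, and also beyond $\ell(\kappa)$. Both assertions follow, since $g_V(n)=n$ when $\mu,\nu\in\cP_n$.
\end{proof}

\subsection{Invariance of the level}

The next proposition shows that the level of a path can be computed after erasing a decreasing prefix, without knowing this prefix or the partition $\kappa$. It is the reason why the two truncations are compatible.

\begin{proposition}\label{stable}
Let $V$ be a decreasing path, possibly empty, from $(\kappa,\kappa)$ to a pair $\mathbf p$, and let $R$ be a path starting at $\mathbf p$. Then
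\[
\lev(VR)=v(\mathbf p;H(R))\,.
\]
\end{proposition}

\begin{proof}
We argue by induction on the length of $V$, the case of the empty word being Definition~\ref{stats}. Let $u$ be the last letter of $V$, and let $\mathbf p^-$ be the pair preceding $\mathbf p$. Write $H=H(R)$ and $H^-=\varphi_u(H)$, and let $x$ be the bumped letter, if there is one. Put $v_i=v_i(\mathbf p;H)$, $v_i^-=v_i(\mathbf p^-;H^-)$ and $e_i=e_i(\mathbf p)$. By Proposition~\ref{head}, it suffices to prove that
\begin{equation}\label{goal}
v_i\le v_i^-\le\max_l v_l\qquad\text{for all }i\ge 1\,.
\end{equation}

Let $j$ be the row of the cell added by $u$, and put $b=\kappa_j+1$ and $t=2(b-j)$. Then $u\in\{t,t+1\}$, and below row $j$ both partitions of $\mathbf p$ coincide with $\kappa$. Let $M=\#\{h\in H\mid h>u\}$. Since $e_j\in\{u,u+1\}$ and $e_j\notin H$, we have
\[
v_j=b+M\,.
\]

\noindent\emph{Rows $i<j$.} Here $e_i\ge t+2>u$. If $x>u$, then $u+1,\ldots,x$ belong to $H$, whereas $e_i$ does not. So $x<e_i$ whenever $x$ exists, and $v_i^-=v_i$.

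\smallskip
\noindent\emph{Rows $i>j$.} Here $e_i\le t-3\le u-3$. If $x$ exists and $x>e_i$, then $v_i^-=v_i$. Otherwise, either nothing is bumped or we are in case (i) of Definition~\ref{phi}, and $H$ has no letter between $e_i$ and $u$. Then
\[
v_i^-=v_i+1=\kappa_i+1+M\le v_j\,.
\]

\noindent\emph{Row $j$.} There are three possibilities for the lengths of row $j$ in the two partitions of $\mathbf p$.

(a) The lengths are $(b,b)$. Then $u=t$, and both the maximal length and $e_j=t+1$ are the same for $\mathbf p$ and $\mathbf p^-$. Since $t+1\notin H$, no letter $x\ge u$ is bumped. Hence $v_j^-=v_j$.

In the other two cases, the lengths in $\mathbf p^-$ are $(b-1,b-1)$, so that
\[
v_j^-=b-1+\#\{h\in H^-\mid h\ge t\}\,.
\]

(b) The lengths are $(b,b-1)$. Then $u=t$, and $t-1\notin H$ by (P3). No letter $x\ge t$ is bumped, so $v_j^-=b+M=v_j$.

(c) The lengths are $(b-1,b)$. Then $u=t+1$. If $t\notin H$, no letter $x\ge t$ is bumped, and $v_j^-=b+M$. If $t\in H$ and $t-1\notin H$, then $x\ge t$, and again $v_j^-=b+M$. Assume finally that $t$ and $t-1$ belong to $H$. Then $x=t-1$ and $v_j^-=b+M+1$. In the path $H$, the letter $t-1$ adds the cell $(j+1,b)$ to the second partition. So $H$ adds $b-\kappa_{j+1}$ cells to row $j+1$ of this partition, and their letters lie in the interval $(e_{j+1},t-1]$. Counting also the letter $t$ and the $M$ letters larger than $u$, we get
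\[
v_{j+1}\ge\kappa_{j+1}+(b-\kappa_{j+1})+1+M=v_j^-\,.
\]
This proves \eqref{goal}.
\end{proof}

\section{A combinatorial description of the fusion coefficients}

\subsection{The main theorem}

The \emph{column word} of a filling of a Young diagram is obtained by reading its columns from left to right, each one from bottom to top.

\begin{definition}
Let $\cT(\lambda,\mu,\nu)$ be the set of fillings of $\lambda$ with integers, strictly increasing along the rows and down the columns, whose column word belongs to $\cW(\mu,\nu)$. The rank and the level of such a tableau are those of its column word.
\end{definition}

We will see in Proposition~\ref{cancel} that the column word of $T\in\cT(\lambda,\mu,\nu)$ has type $\lambda$. So $\rk(T)$ is read on the first column by Lemma~\ref{rank}, while $\lev(T)$ is computed by Proposition~\ref{head} and Definition~\ref{stats}. Neither computation involves dual equivalence.

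\begin{theorem}\label{main}
For all partitions $\lambda,\mu,\nu$ and all $n,k\ge1$, we have
\begin{align}
N^\infty_{\lambda\mu\nu}&=\#\cT(\lambda,\mu,\nu)\,,\label{m1}\\
c^{(n)}_{\lambda\mu\nu}&=\#\{T\in\cT(\lambda,\mu,\nu)\mid\rk(T)\le n\}\,,\label{m2}\\
N^{(n,k)}_{\lambda\mu\nu}&=\#\{T\in\cT(\lambda,\mu,\nu)\mid\rk(T)\le n,\ \lev(T)\le k\}\,.\label{m3}
\end{align}
\end{theorem}

Formula \eqref{m1} is a version of the domino rule of \cite{CL,vL,Lam}, and is included for comparison.

\begin{example}
Let $\lambda=(3,2)$, $\mu=(3,1)$ and $\nu=(2,1)$. Then $\kappa=(1)$. The letters of $\mu/\kappa$ are $2,4$ in row $1$ and $-2$ in row $2$. Those of $\nu/\kappa$ are $3$ in row $1$ and $-1$ in row $2$. An ordering of these five letters is a path exactly when $2$ precedes $4$. This leaves three tableaux:
\[
\begin{array}{c|c|c|c|c}
T&\text{column word}&\text{head}&\rk(T)&\lev(T)\\ \hline
\begin{array}{rrr}-2&-1&3\\2&4\end{array}&2,\,-2,\,4,\,-1,\,3&\{-2,2,4\}&2&3\\ \hline
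\begin{array}{rrr}-2&-1&4\\2&3\end{array}&2,\,-2,\,3,\,-1,\,4&\{2,3,4\}&2&4\\ \hline
\begin{array}{rrr}-2&\phantom{-}2&4\\-1&3\end{array}&-1,\,-2,\,3,\,2,\,4&\{-1,2,4\}&3&3
\end{array}
\]
For the last one, reading the word from the right produces the sets $\{4\}$, $\{2,4\}$, $\{2,4\}$, $\{-2,2,4\}$ and $\{-1,2,4\}$, so the level is $\max(1+2,\,0+3)=3$. Its first column adds two cells in row $2$, so the rank is $1+2=3$. The fusion coefficient is thus $1$ for $\spn_4$ at level $3$. It is $2$ for $\spn_4$ at any level $k\ge4$, and for $\spn_{2n}$ at level $3$ when $n\ge3$. It is $3$ when $n\ge3$ and $k\ge4$, and it is $0$ in all the other cases.
\end{example}

Call a subset $\Omega$ of $\cW(\mu,\nu)$ \emph{closed} if it is a union of classes and has the following property: whenever $VR$ and $\widetilde VR$ belong to $\cW(\mu,\nu)$, with $V$ and $\widetilde V$ decreasing and possibly empty, we have $VR\in\Omega$ if and only if $\widetilde VR\in\Omega$. The theorem rests on the next proposition, which is proved in Section~\ref{proofcancel}.

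\begin{proposition}\label{cancel}
{\rm(1)} Taking column words gives a bijection from $\cT(\lambda,\mu,\nu)$ to the set of classes of type $\lambda$ in $\cW(\mu,\nu)$.

{\rm(2)} Let $\mu,\nu\in\cP_n$ and $\lambda\in\cP_{n,m}$. Let $\Omega\subset\cW(\mu,\nu)$ be closed, and let $\Omega_\rho$ be its number of classes of type $\rho$. Then
\[
\sum_{\rho_1\le m}\epsilon_\lambda(\rho')\,\Omega_\rho
\]
is the number of classes in $\Omega$ of type $\lambda$ and rank at most $n$.
\end{proposition}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
By Proposition~\ref{cancel}~(1), we may count classes instead of tableaux. Then \eqref{m1} is (D1). In \eqref{m2} and \eqref{m3}, both sides vanish if one of the partitions is outside $\cP_n$, respectively $\cP_{n,k}$, by Lemma~\ref{size}. We exclude these cases.

Formula \eqref{m2} follows from Proposition~\ref{alt}~(1) and from Proposition~\ref{cancel}~(2) applied to $\Omega=\cW(\mu,\nu)$.

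Now let $\lambda,\mu,\nu\in\cP_{n,k}$, and consider
\[
\Omega=\{R\in\cW(\mu,\nu)\mid\lev(R)\le k\}\,.
\]
A path ending at $(\mu,\nu)$ determines its starting pair, so $\Omega$ is closed by Proposition~\ref{stable}. The involution $R\mapsto R^*$ matches the classes of type $\rho$ in $\Omega$ with the classes of type $\rho'$ and rank at most $k$ in $\cW(\nu',\mu')$. By \eqref{m2}, we thus have $\Omega_\rho=c^{(k)}_{\rho'\mu'\nu'}$. We apply Proposition~\ref{cancel}~(2) a second time, with $m=k$, and compare with Proposition~\ref{alt}~(2). This shows that $N^{(k,n)}_{\lambda'\nu'\mu'}$ is the number of classes in $\cW(\mu,\nu)$ of type $\lambda$, rank at most $n$, and level at most $k$. Using $R\mapsto R^*$ again, it is also the number of classes in $\cW(\nu',\mu')$ of type $\lambda'$, rank at most $k$, and level at most $n$. Up to renaming the parameters, this is \eqref{m3}.
\end{proof}

\subsection{The proof of Proposition~\ref{cancel}}\label{proofcancel}

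Fix $n$ and $m$ such that $\mu,\nu\in\cP_n$ and $\lambda\in\cP_{n,m}$, and let $\Omega\subset\cW(\mu,\nu)$ be a union of classes. A \emph{factorization} is a sequence $\mathbf V=(V_1,\ldots,V_m)$ of decreasing words, possibly empty, such that $V_1\cdots V_m\in\Omega$. Its \emph{weight} is $a(\mathbf V)=(|V_1|,\ldots,|V_m|)$, and its \emph{position} is the vector $y(a(\mathbf V))$ of Section~\ref{signs}.

\smallskip
\noindent\textbf{Step 1: from classes to factorizations.} Let $f$ be a function of $a\in\mathbb{Z}^m$ which is alternating under the permutations of the entries of $y(a)$. By the bialternant formula for Schur functions, the sum of $f$ over the exponents of the monomials of $s_{\rho'}(x_1,\ldots,x_m)$, taken with multiplicities, is $f(\rho')$ when $\rho_1\le m$. So (D2) gives
\begin{equation}\label{sum}
\sum_{\mathbf V}f(a(\mathbf V))=\sum_{\rho_1\le m}f(\rho')\,\Omega_\rho\,.
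\end{equation}

\smallskip
\noindent\textbf{Step 2: bad cells.} Each cell added by a factorization has a letter, and it has an index $i$, namely that of the word $V_i$ which adds it. We read the cells by increasing letters and, for equal letters, by \emph{decreasing} indices. The cells with a given letter lie on a diagonal of $\mu$ or of $\nu$, and they are read from the outermost cell of this diagonal inwards. So an initial segment of the list of pairs (letter, index) determines the corresponding cells.

For $1\le i<m$, a cell of index $i+1$ is called \emph{$i$-bad} if, up to and including it, more cells of index $i+1$ than of index $i$ have been read. A cell of index $1$ lying in row $r$ is called \emph{$0$-bad} if, up to and including it, more than $n-r+1$ cells of index $1$ have been read. Both properties depend only on the initial segment ending with the cell.

A factorization has no $i$-bad cell with $i\ge1$ exactly when, for all $i$ and $r\le|V_{i+1}|$, the $r$-th smallest letter of $V_i$ exists and is strictly smaller than that of $V_{i+1}$. This means that $V_1,\ldots,V_m$ are the columns of a tableau with strictly increasing rows. A factorization has no $0$-bad cell exactly when $g_{V_1}(j)\le n$ for all $0\le j\le n$.

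\smallskip
\noindent\textbf{Step 3: the reflections $s_i$, for $i\ge1$.} Fix an initial segment whose last cell is its only $i$-bad cell. We claim that the multiset of positions of the factorizations beginning with this segment is invariant under $s_i$.

Let $t$ be the letter of the last cell. These factorizations have
\[
V_i=PY\qquad\text{and}\qquad V_{i+1}=QtZ\,,
\]
where $Y$ and $tZ$ are prescribed by the segment, $P$ is a decreasing word in the letters $\ge t$, and $Q$ is a decreasing word in the letters $>t$. As the last cell is the first $i$-bad one, $Y$ and $Z$ have the same length $s$ and satisfy the hypothesis of Lemma~\ref{slide}. Fix in addition all the other words $V_l$, and put $A=V_1\cdots V_{i-1}$ and $B=V_{i+2}\cdots V_m$. By Lemma~\ref{slide}, the condition on $(P,Q)$ is that $PQ$ belongs to the set
\[
\mathcal X=\{X\text{ a word in the letters}\ge t\ \mid\ A\,X\,YtZ\,B\in\Omega\}\,.
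\]
No word of $\mathcal X$ ends with $t$: this follows from (P2), because the letters of $Y$ are smaller than $t$. So the pairs $(P,Q)$ are all the ways of cutting a word of $\mathcal X$ into two decreasing words. Moreover, $\mathcal X$ is a union of classes of paths. By (D2), the number of pairs with $(|P|,|Q|)=(p,q)$ is symmetric in $p$ and $q$. The coordinates $i$ and $i+1$ of the position are $n+i-s-p$ and $n+i-s-q$, and the other ones are fixed. This proves the claim.

\smallskip
\noindent\textbf{Step 4: the reflection $s_0$.} Assume that $\Omega$ is closed, and fix an initial segment whose last cell is its only $0$-bad cell. We claim that the multiset of positions of the factorizations beginning with this segment is invariant under $s_0$.

Let $r\le n$ be the row of the last cell. As no earlier cell is $0$-bad, $V_1$ adds at most $n-r$ cells below row $r$. It also adds at most two cells in row $r$. Hence it adds exactly $n-r$ cells below row $r$ and two cells in row $r$, and all of them belong to the segment.

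Fix in addition $V_2,\ldots,V_m$, and assume that there is at least one factorization with these data. Let $(\alpha,\beta)$ be the starting pair of $V_2\cdots V_m$. Since $\Omega$ is closed, it remains to choose any partition $\kappa$ such that $\alpha/\kappa$ and $\beta/\kappa$ are vertical strips, the parts $\kappa_j$ with $j\ge r$ being prescribed. This choice does not affect the segment, because the cells of $V_1$ above row $r$ have larger letters than those in row $r$. Note also that $\kappa_r=\alpha_r-1$, so the inequality $\kappa_{r-1}\ge\kappa_r$ is automatic.

Consider the rows $j<r$. If $\alpha_j\ne\beta_j$, then $\kappa_j=\min(\alpha_j,\beta_j)$, and row $j$ contributes one cell to $V_1$. The other rows form maximal blocks of consecutive rows on which $\alpha_j=\beta_j$ takes a constant value $b$, and we have $b\ge\alpha_r\ge1$. On such a block, $\kappa_j$ equals $b$ for some top rows and $b-1$ for the remaining ones. These choices are independent. Indeed, a row just above the block always has $\kappa_j\ge b$, and a row just below it always has $\kappa_j\le b-1$. So a block of $l$ rows contributes $0,2,\ldots$, or $2l$ cells, each in exactly one way.

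It follows that the number $e$ of cells of $V_1$ above row $r$ is distributed symmetrically about $r-1$. The first coordinate of the position is
\[
n+1-(n-r+2+e)=r-1-e\,,
\]
and the other ones are fixed. This proves the claim.

\smallskip
\noindent\textbf{Step 5: conclusion.} To prove (1), let $\Omega$ be a single class, of type $\rho$, and take $m\ge\rho_1$. Apply \eqref{sum} to the function $f$ defined like $\epsilon_\lambda$, but with the symmetric group in place of $W_m$. The right-hand side is $1$ if $\rho=\lambda$, and $0$ otherwise. On the left-hand side, consider the factorizations which have an $i$-bad cell with $i\ge1$, and group them according to the initial segment ending with the first such cell. By Step~3, each group contributes $0$. The weight of any other factorization is a partition, so it contributes $1$ if this weight is $\lambda'$, and $0$ otherwise. By Step~2, the left-hand side is therefore the number of tableaux in $\cT(\lambda,\mu,\nu)$ whose column word lies in $\Omega$. This proves (1).

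To prove (2), apply \eqref{sum} to a closed set $\Omega$ and to $f=\epsilon_\lambda$. We now group the factorizations according to the initial segment ending with the first bad cell of any kind. By Steps~3 and~4, each group contributes $0$. A factorization without bad cells has a position satisfying $0<y_1<\cdots<y_m$, so it contributes $1$ if its weight is $\lambda'$, and $0$ otherwise. By Step~2, part (1), and Lemma~\ref{rank}, we are left with the number of tableaux in $\cT(\lambda,\mu,\nu)$ of rank at most $n$ whose column word lies in $\Omega$. In view of (1), this proves (2). \qed

\section{Three applications}

\subsection{Level-rank duality}

The equality $N^{(n,k)}_{\lambda\mu\nu}=N^{(k,n)}_{\lambda'\mu'\nu'}$ is due to Mlawer, Naculich, Riggs and Schnitzer \cite{MNRS}, and a categorical version is given in \cite{ORS}. It was not used above. We obtain it from one bijection, valid for all ranks and levels. For $T\in\cT(\lambda,\mu,\nu)$ with column word $R$, let $T^*$ be the unique tableau in $\cT(\lambda',\nu',\mu')$ whose column word is equivalent to $R^*$; see Proposition~\ref{cancel}~(1).

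\begin{corollary}\label{duality}
The map $T\mapsto T^*$ is a bijection from $\cT(\lambda,\mu,\nu)$ to $\cT(\lambda',\nu',\mu')$ which exchanges the rank and the level. In particular, it matches the tableaux counted by $N^{(n,k)}_{\lambda\mu\nu}$ with those counted by $N^{(k,n)}_{\lambda'\nu'\mu'}$, for all $n$ and $k$.
\end{corollary}

\begin{proof}
We have $T^{**}=T$, and the statistics are exchanged by Definition~\ref{stats}.
\end{proof}

\subsection{Growth with the rank and the level}

Theorem~\ref{main} shows that the fusion coefficients weakly increase with $n$ and with $k$. It also shows that the gain obtained by raising one parameter weakly increases with the other one.

\begin{theorem}\label{super}
For all partitions $\lambda,\mu,\nu$, and for $1\le n\le n'$ and $1\le k\le k'$, we have
\[
N^{(n',k')}_{\lambda\mu\nu}+N^{(n,k)}_{\lambda\mu\nu}\ \ge\ N^{(n',k)}_{\lambda\mu\nu}+N^{(n,k')}_{\lambda\mu\nu}\,.
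\]
The difference is the number of $T\in\cT(\lambda,\mu,\nu)$ with $n<\rk(T)\le n'$ and $k<\lev(T)\le k'$. Moreover,
\[
c^{(n)}_{\lambda\mu\nu}+c^{(k)}_{\lambda'\mu'\nu'}-N^\infty_{\lambda\mu\nu}\ \le\ N^{(n,k)}_{\lambda\mu\nu}\ \le\ \min\big(c^{(n)}_{\lambda\mu\nu},\,c^{(k)}_{\lambda'\mu'\nu'}\big)\,.
\]
\end{theorem}

\begin{proof}
The first two assertions follow from \eqref{m3} by inclusion-exclusion. By \eqref{m2} and Corollary~\ref{duality}, the coefficients $c^{(n)}_{\lambda\mu\nu}$ and $c^{(k)}_{\lambda'\mu'\nu'}$ count the subsets of $\cT(\lambda,\mu,\nu)$ defined by $\rk\le n$ and by $\lev\le k$, respectively. The fusion coefficient counts their intersection, which gives the last assertion.
\end{proof}

\subsection{Conformal blocks of arbitrary genus}

Let $\boldsymbol\lambda=(\lambda^1,\ldots,\lambda^r)$ be a sequence of partitions, and let $g\ge0$ be such that $2g-2+r>0$. Denote by $D^{(n,k)}_g(\boldsymbol\lambda)$ the dimension of the space of conformal blocks of $\spn_{2n}$ at level $k$ on a curve of genus $g$ with weights $\boldsymbol\lambda$. We set it equal to $0$ unless all the $\lambda^i$ belong to $\cP_{n,k}$.

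Choose a connected trivalent graph $\Gamma$ with first Betti number $g$ and $r$ numbered legs, and order the three half-edges at each vertex. Let $\cT_\Gamma(\boldsymbol\lambda)$ be the set of the following data: a partition on each edge, the $i$-th leg carrying $\lambda^i$, and a tableau of $\cT(\lambda,\mu,\nu)$ at each vertex whose half-edges carry $\lambda,\mu,\nu$. The rank and the level of such an element are the maxima of those of its tableaux.

\begin{theorem}
For all $n,k\ge1$, the dimension $D^{(n,k)}_g(\boldsymbol\lambda)$ is the number of elements of $\cT_\Gamma(\boldsymbol\lambda)$ of rank at most $n$ and level at most $k$. In particular, for $n\le n'$ and $k\le k'$, we have
\[
D^{(n',k')}_g(\boldsymbol\lambda)+D^{(n,k)}_g(\boldsymbol\lambda)\ \ge\ D^{(n',k)}_g(\boldsymbol\lambda)+D^{(n,k')}_g(\boldsymbol\lambda)\,.
\]
\end{theorem}

\begin{proof}
All the representations of $\spn_{2n}$ are self-dual. So the factorization rules \cite{TUY,Be} express $D^{(n,k)}_g(\boldsymbol\lambda)$ as the sum, over the labelings of the inner edges of $\Gamma$ by $\cP_{n,k}$, of the product of the fusion coefficients at the vertices. With our conventions, the sum can be extended to all partitions. It remains to apply \eqref{m3} at each vertex, and then inclusion-exclusion.
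\end{proof}

\begin{remark}
By Theorem~\ref{main}, the joint distribution of $\rk$ and $\lev$ on $\cT(\lambda,\mu,\nu)$ is invariant under all the permutations of $\lambda,\mu,\nu$, although $\lambda$ plays a special role in the definitions. We do not have explicit bijections realizing this symmetry. Nor do we have an analogue of Proposition~\ref{stable} for the orthogonal algebras, where the rank is governed by the first two columns of a partition and the level by its first two rows.
\end{remark}

\end{document}
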